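\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\newcommand{\I}{\mathrm{i}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\Large All Spacelike Hypersurfaces of Constant Curvature in the Kottler and Kerr-Newman-(anti-)de Sitter Spacetimes}\\[1cm]
\textbf{Abstract}
\end{center}

\begin{quotation}
The Kottler-Schwarzschild-de Sitter (KSSdS) spacetime has a foliation by flat spacelike hypersurfaces, which is unique among spherically symmetric ones. For negative cosmological constant it ends at a finite radius. For rotating black holes, flat slices have been excluded under asymptotic conditions or by expansion in the spin. In this paper all spacelike hypersurfaces of constant sectional curvature are determined in the Kerr-Newman-(anti-)de Sitter family with non-zero mass. The argument is local, and assumes no symmetry, fall-off or smallness of the spin. Without rotation every such hypersurface is spherically symmetric and is given by one quadrature. In particular, no flat spacelike hypersurface meets the region $r\geq(6m/|\Lambda|)^{1/3}$ of the Schwarzschild-anti-de Sitter spacetime. With rotation there is no spacelike hypersurface of constant curvature, however small.
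\end{quotation}

\section{Introduction}

A foliation by intrinsically flat spacelike hypersurfaces, or \emph{flat foliation}, places the whole gravitational field in the lapse and shift. The first example is due to Painlev\'e and Gullstrand \cite{PG}. In spherical symmetry, existence was studied in \cite{GM,HQS}, and uniqueness of flat spherically symmetric slices of static spacetimes was proved by Beig and Siddiqui \cite{BS}. Siddiqui \cite{S} obtained the flat foliation of the KSSdS spacetime in a form regular at the horizons. He noticed that for $\Lambda<0$ it stops at $r=(6m/|\Lambda|)^{1/3}$, and raised the question of what this barrier means and whether other coordinates avoid it. For spherically symmetric slices the barrier marks a change of sign of the Misner-Sharp mass \cite{HM,FV}, and slices of negative curvature can pass it \cite{LS,A}. Akbar \cite{A} remarked that the symmetry assumption can be dropped, since a space of constant curvature is isotropic. His proof, however, starts from a hypersurface $t=F(r)$, and intrinsic isotropy does not imply this form. In Minkowski spacetime, for example, every graph $t=f(x^1)$ with $|f'|<1$ is flat.

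For the Kerr spacetime, conformally flat slices have been excluded by expansion in the spin under axial symmetry \cite{GP,DF}, and by expansion at spatial infinity \cite{VK,DH}. De Felice et al.\ \cite{DF} also showed that the flat KSSdS slicing cannot be continued, as a power series in the spin with coefficients regular on the spheres, to a flat slicing of Kerr-de Sitter. A review is given in \cite{VL}. These arguments do not cover arbitrary slices of a bounded region at a given value of the spin.

Here we solve the local problem for every mass $m\neq0$ and for any spin, charge, cosmological constant and constant curvature of the slice. We show that the known spherically symmetric slices of the non-rotating spacetimes are the only solutions. We substitute the Gauss equation into the Codazzi equation, as in the classical theory of isometric embeddings \cite{T}, and control the derivatives by a $3+1$ split of the conformal Killing-Yano equation, whose spinor form appears in \cite{GV}. The resulting algebraic conditions are derived in Section 2. They are applied to the non-rotating spacetimes in Section 3 and to the rotating ones in Section 4. The last section gives the consequences for foliations.

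\section{Equations Satisfied by Hypersurfaces of Constant Curvature}

Put $\lambda=\Lambda/3$, $y=a\cos\theta$, $z=r+\I y$ and $\rho=|z|$. The Kerr-Newman-(anti-)de Sitter metric \cite{C} is
\begin{equation}
ds^2=-\frac{\Delta}{\rho^2}\sigma^2+\frac{\rho^2}{\Delta}dr^2+\frac{\rho^2}{1+\lambda y^2}d\theta^2+\frac{(1+\lambda y^2)\sin^2\theta}{\rho^2}\tilde\sigma^2, \label{metric}
\end{equation}
where $\Delta=(r^2+a^2)(1-\lambda r^2)-2mr+Q^2$ and
\[
\sigma=dt-\frac{a\sin^2\theta}{\Xi}d\phi,\qquad \tilde\sigma=a\,dt-\frac{r^2+a^2}{\Xi}d\phi,\qquad \Xi=1+\lambda a^2>0 .
\]
We assume $m\neq0$ throughout. The spacetime includes the axis and the usual extensions through any horizons.

The forms $\varepsilon=\sigma\wedge dr$ and $\tilde\varepsilon=d(\cos\theta)\wedge\tilde\sigma$ are the unit area forms of two orthogonal planes, the timelike and the spacelike \emph{principal plane}. The first contains $\nabla r$ and the second $\nabla y$. We use two standard facts. First, $h=r\varepsilon+y\tilde\varepsilon$ is a closed conformal Killing-Yano tensor \cite{FKK}:
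\begin{equation}
\nabla_c h_{ab}=g_{ca}\xi_b-g_{cb}\xi_a,\qquad \xi=\partial_t. \label{KY}
\end{equation}
Second, the curvature is of type D and aligned with these planes \cite{PD}. Define real functions $\mu,\nu,\Phi,A,B,N,\alpha,\beta$ of $(r,y)$ by
\begin{gather*}
\Psi=\mu+\I\nu=\frac{m}{z^3}-\frac{Q^2}{z^3\bar z},\qquad \Phi=\frac{Q^2}{\rho^4},\qquad \frac1z=\alpha+\I\beta,\\
A=3\mu+\Phi,\qquad B=3\mu-\Phi,\qquad N=3\nu .
\end{gather*}
Then
\begin{align}
R_{abcd}={}&(\lambda-\mu)(g_{ac}g_{bd}-g_{ad}g_{bc})+A\,\tilde\varepsilon_{ab}\tilde\varepsilon_{cd}-B\,\varepsilon_{ab}\varepsilon_{cd}\nonumber\\
&-N(\varepsilon_{ab}\tilde\varepsilon_{cd}+\tilde\varepsilon_{ab}\varepsilon_{cd})+\nu\,(\varepsilon\wedge\tilde\varepsilon)_{abcd}. \label{Riem}
\end{align}

Let $\Sigma$ be a smooth spacelike hypersurface of constant sectional curvature $\kappa$, with unit normal $n$, and put $\delta=\lambda-\kappa-\mu$. Subscripts $r,y,x$ will denote partial derivatives. From $\Psi_r=-(3\Psi-\Phi)/z$, $\Psi_y=-\I(3\Psi+\Phi)/z$, $\Phi_r=-4\alpha\Phi$ and $\Phi_y=4\beta\Phi$ we have
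\begin{equation}
\tfrac12(\delta+A)_r=\beta N-\alpha A,\qquad \tfrac12(\delta+B)_y=\alpha N+\beta B. \label{Bianchi}
\end{equation}
The horizons are null and the axis is two-dimensional, so the points of $\Sigma$ lying on neither form a dense open set. We work in this set unless stated otherwise.

\medskip\noindent\textbf{An adapted frame.} Choose orthonormal bases $(u,e_1)$ and $(e_2,w)$ of the principal planes, with $u$ timelike and $\varepsilon(u,e_1)=\tilde\varepsilon(e_2,w)=1$, such that
\[
n=Cu+Sw,\qquad C=\cosh\chi,\quad S=\sinh\chi .
\]
With $e_3=Su+Cw$, the vectors $e_1,e_2,e_3$ form an orthonormal frame of $\Sigma$. Let $\vartheta^1,\vartheta^2,\vartheta^3$ be its dual. The frame can be chosen smoothly near a point where $S\neq0$. It can also be chosen smoothly on an open set where $S\equiv0$, and there the direction of $e_2$ in its plane is free. Write
\[
p=u(r),\qquad q=e_1(r),\qquad \tilde p=w(y),\qquad \tilde q=e_2(y).
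\]
On $\Sigma$ we then have
\begin{equation}
dr=q\vartheta^1+Sp\,\vartheta^3,\qquad dy=\tilde q\vartheta^2+C\tilde p\,\vartheta^3. \label{dr}
\end{equation}
Since $q^2-p^2=\Delta/\rho^2$, we have $(p,q)\neq(0,0)$. If $a\neq0$, then also $(\tilde p,\tilde q)\neq(0,0)$. The relations $\varepsilon(\xi,\cdot)=dr$ and $\tilde\varepsilon(\xi,\cdot)=-dy$ give $\xi=qu-pe_1-\tilde pe_2+\tilde qw$, that is,
\[
\xi=Ln+X,\qquad L=Cq-S\tilde q,\qquad X=-pe_1-\tilde pe_2+(C\tilde q-Sq)e_3 .
\]

Let $D$ be the connection of $\Sigma$ and $KU=\nabla_Un$ its extrinsic curvature. Put $K_j=K_{jl}\vartheta^l$ and $\omega_{jl}=g(De_j,e_l)$. Define a complex tangent vector $Z$ by $Z_1=h(n,e_1)+\I h(e_2,e_3)$ and its cyclic permutations. Then
\[
Z=zv,\qquad v=Ce_1+\I Se_2 .
\]
Differentiating $h(n,\cdot)$ and $h|_\Sigma$, with Eq.~(\ref{KY}) and $\nabla_UU'=D_UU'+K(U,U')n$, gives the real and imaginary parts of
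\begin{equation}
D_UZ=LU+\I\,U\times X+\I\,(KU)\times Z. \label{DZ}
\end{equation}
Let $v'=Ce_2-\I Se_1$. The frame $(v,v',e_3)$ is oriented and orthonormal for the complex bilinear scalar product, and
\[
Dv=(\omega_{12}+\I\,d\chi)v'+(C\omega_{13}+\I S\omega_{23})e_3 .
\]
The $v'$ and $e_3$ components of Eq.~(\ref{DZ}) are therefore
\begin{align}
\omega_{12}+\I\,d\chi&=\I K_3+z^{-1}\left[-\I\tilde q\vartheta^1+q\vartheta^2+(S\tilde p-\I Cp)\vartheta^3\right], \label{s1}\\
C\omega_{13}+\I S\omega_{23}&=-SK_1-\I CK_2+z^{-1}\left[-\I\tilde p\vartheta^1+\I p\vartheta^2+L\vartheta^3\right]. \label{s2}
\end{align}

\medskip\noindent\textbf{The Gauss and Codazzi equations.} On $\Sigma$ we have $\varepsilon=S\vartheta^3\wedge\vartheta^1$ and $\tilde\varepsilon=C\vartheta^2\wedge\vartheta^3$. By Eq.~(\ref{Riem}), the Gauss equation $R^\Sigma_{abcd}=R_{abcd}-K_{ac}K_{bd}+K_{ad}K_{bc}$ prescribes the matrix of cofactors of $K$:
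\begin{equation}
\cof K=\begin{pmatrix}\delta+AC^2&-NSC&0\\-NSC&\delta-BS^2&0\\0&0&\delta\end{pmatrix}. \label{Gauss}
\end{equation}
Consider an open set on which
\begin{equation}
S\neq0,\qquad r\,\mu\,\delta\,(AB+N^2)\neq0. \label{gen}
\end{equation}
There $\delta$ is a simple eigenvalue of $\cof K$. Since $K$ commutes with $\cof K$, it follows that $K_{13}=K_{23}=0$. Put
\[
k=K_{33},\qquad x=S^2,\qquad J=(AB+N^2)/\delta .
\]
Eq.~(\ref{Gauss}) becomes
\begin{equation}
\begin{gathered}
kK_{22}=\delta+AC^2,\qquad kK_{11}=\delta-BS^2,\qquad kK_{12}=NSC,\\
K_{11}K_{22}-K_{12}^2=\delta,
\end{gathered} \label{G2}
\end{equation}
and hence
\begin{equation}
k^2=P(r,y,x):=\delta+A(1+x)-Bx-Jx(1+x). \label{P}
\end{equation}
Eqs.~(\ref{s1}) and (\ref{s2}) now give
\begin{equation}
e_1\chi=-\alpha\tilde q,\quad e_2\chi=\beta q,\quad \omega_{13}(e_3)=\frac{\alpha L}{C},\quad \omega_{23}(e_3)=\frac{\beta L}{S}. \label{chi}
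\end{equation}

Both $\varepsilon$ and $\tilde\varepsilon$ vanish on the pair $(e_3,n)$, so $R(e_b,e_3,e_3,n)=0$ for $b=1,2$. The corresponding Codazzi equations, $(D_bK)_{33}=(D_3K)_{b3}$, read
\[
e_bk=K_{b1}\omega_{13}(e_3)+K_{b2}\omega_{23}(e_3)-k\,\omega_{b3}(e_3).
\]
Multiplying by $k$ and using Eqs.~(\ref{G2})--(\ref{chi}), we obtain
\begin{align*}
\tfrac12P_r\,q-SC\alpha P_x\,\tilde q&=(Cq-S\tilde q)\,C\left[\alpha(Jx-A)+\beta N\right],\\
\tfrac12P_y\,\tilde q+SC\beta P_x\,q&=(Cq-S\tilde q)\,S\left[\alpha N+\beta B+\beta J(1+x)\right].
\end{align*}
By Eq.~(\ref{Bianchi}), the total coefficient of $q$ in the first equation is divisible by $x$, and that of $\tilde q$ in the second by $1+x$. The two equations thus reduce to
\begin{align}
M_{11}\,Sq+M_{12}\,C\tilde q&=0, \label{M1}\\
M_{21}\,Sq+M_{22}\,C\tilde q&=0\qquad(\text{where }y\neq0), \label{M2}
\end{align}
with
\begin{align*}
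\alpha\mu M_{11}&=\Phi_r+\alpha A-\beta N-(1+x)\left(\tfrac12J_r+\alpha J\right),\\
\alpha\mu M_{12}&=\alpha\left[(3x+1)J-2A+B\right]+\beta N,\\
\beta\mu M_{21}&=\beta\left[(3x+2)J+2B-A\right]+\alpha N,\\
\beta\mu M_{22}&=-\Phi_y-\alpha N-\beta B+x\left(\tfrac12J_y-\beta J\right).
\end{align*}

\medskip\noindent\textbf{The matrix $M$ at one point.} The entries of $M$ are linear in $x$, with coefficients rational in $r$ and $\zeta=y/r$. We shall need to know that certain rational functions are not identically zero, and we check this at $r=\zeta=0$. This is an algebraic device only: $\Sigma$ need not approach $r=0$.

Call a rational function of $(r,\zeta)$ \emph{regular} if it can be written with a denominator that is non-zero at the origin. Let $j=3$ if $Q=0$ and $j=4$ if $Q\neq0$. Then $r^j\Psi$, $r^j\Phi$, $r^j\delta$ and $r^jJ$ are regular. At $r=0$ we have $r^j\delta=-r^j\mu$ and
\begin{align*}
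Q=0:&\quad r^3\Psi=\frac{m}{(1+\I\zeta)^3},&&\Phi=0,&&r^3J=\frac{-9m}{1-3\zeta^2},\\
Q\neq0:&\quad r^4\Psi=-\frac{Q^2(1-\I\zeta)^2}{(1+\zeta^2)^3},&&r^4\Phi=\frac{Q^2}{(1+\zeta^2)^2},&&r^4J=\frac{8Q^2}{1-\zeta^4}.
\end{align*}
In particular, the product in (\ref{gen}) is a non-zero rational function, and so is its restriction to $y=0$. In the variables $(r,\zeta)$ we have $\beta=-\zeta\alpha$, and the derivatives transform as
\begin{equation}
\frac1\alpha\partial_r\ \to\ (1+\zeta^2)(r\partial_r-\zeta\partial_\zeta),\qquad \frac1\beta\partial_y\ \to\ -\frac{1+\zeta^2}{\zeta}\partial_\zeta. \label{ops}
\end{equation}
The function $N$ is odd in $\zeta$, while $\mu,\Phi,J$ are even. So each of the following quantities, \emph{divided by $\mu$}, is regular, with the value shown at the origin.
\[
\begin{array}{c|ccccccccc}
&A&B&J&\beta N/\alpha&\alpha N/\beta&\Phi_r/\alpha&\Phi_y/\beta&J_r/\alpha&J_y/\beta\\ \hline
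Q=0&3&3&-9&0&9&0&0&27&54\\
Q\neq0&2&4&-8&0&6&4&-4&32&0
\end{array}
\]
Hence $M$ has regular coefficients. Its value $M^0$ at the origin is
\begin{equation}
\begin{pmatrix}-\frac32(3x+1)&-3(9x+4)\\-3(9x+2)&12(3x-1)\end{pmatrix}
\quad\text{or}\quad
\begin{pmatrix}-2(4x+1)&-8(3x+1)\\-4(6x+1)&2(4x-3)\end{pmatrix} \label{M0}
\end{equation}
for $Q=0$ or $Q\neq0$ respectively, whatever the values of $\Lambda$ and $\kappa$.

\section{Hypersurfaces of Constant Curvature in the Kottler Spacetime and its Charged Version}

Let $a=0$. The metric is $-Vdt^2+V^{-1}dr^2+r^2d\Omega^2$, with $r>0$ and
\[
V=1-\frac{2m}{r}+\frac{Q^2}{r^2}-\frac{\Lambda r^2}{3}.
\]
Now $y,\beta,N,\tilde p,\tilde q$ all vanish, and
\begin{equation}
q^2-p^2=V,\qquad \delta+\kappa=-\frac{V'}{2r},\qquad \delta+A=\frac{1-V}{r^2}-\kappa. \label{static}
\end{equation}
The spheres of symmetry are tangent to $\Sigma$ exactly where $S=0$. Where $S\neq0$, Eq.~(\ref{dr}) shows that $dr\neq0$ on $\Sigma$, so (\ref{gen}) holds on a smaller open set. We therefore have three cases.

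\medskip\textbf{Case I:} (\ref{gen}) holds and $q\neq0$ on an open set. Eq.~(\ref{M1}) gives $M_{11}=0$. By Eq.~(\ref{chi}), $x$ has a constant value $x_0>0$ along an integral curve of $e_1$, while $r$ runs over an interval. So $M_{11}$, taken at $\zeta=0$ and $x=x_0$, vanishes identically as a rational function of $r$. By (\ref{M0}), $x_0=-1/3$ or $x_0=-1/4$. This is a contradiction.

\medskip\textbf{Case II:} (\ref{gen}) holds and $q\equiv0$ on an open set. Then $V=-p^2<0$ and $\partial_t=-pe_1$ is tangent to $\Sigma$. Locally the induced metric is a warped product $f^2dt^2+g_2$, with $f^2=-V$ and $g_2$ two-dimensional. Constant curvature requires $\operatorname{Hess}_{g_2}f=-\kappa fg_2$, so $|df|^2+\kappa f^2$ is a constant $E$. Eq.~(\ref{dr}) gives $|df|^2=xV'^2/4$. Also $K_{11}=n(f)/f=CpV'/(2V)$. Thus
\begin{equation}
x=\frac{4(E+\kappa V)}{V'^2},\qquad K_{11}^2=-\frac{(1+x)V'^2}{4V}. \label{x}
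\end{equation}
With $N=0$, Eq.~(\ref{G2}) implies $K_{11}^2(\delta+A+Ax)=\delta(\delta-Bx)$. By Eqs.~(\ref{static}) and (\ref{x}), this is
\begin{equation}
1-\frac1V+\frac{r^2(\kappa-Ax)}{V}=\frac{\delta(\delta-Bx)}{(1+x)(\delta+\kappa)^2}. \label{id}
\end{equation}
With $x$ given by Eq.~(\ref{x}), both sides are rational in $r$. They agree on an interval, and so identically. At $r=0$ the functions $V$ and $\delta$ have poles of exact orders $j-2$ and $j$. Hence $x=O(r^j)$, and $Ax$ and $Bx$ are bounded. Eq.~(\ref{id}) then gives $1/V=O(r^j)$, contradicting the order of the pole of $V$.

\medskip\textbf{Case III:} $S\equiv0$. By continuity the spheres are tangent to $\Sigma$ at all of its points, including those on a horizon, and we now include these points. Locally $\Sigma$ is the product of a curve with a piece of sphere, and its metric is $d\ell^2+r(\ell)^2d\Omega^2$. This has curvature $\kappa$ if and only if
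\begin{equation}
\dot r^2=1-\kappa r^2,\qquad \ddot r=-\kappa r, \label{ode}
\end{equation}
where a dot denotes $d/d\ell$. As $q^2=\dot r^2$, we find
\begin{equation}
p^2=H(r):=1-\kappa r^2-V=\frac{2m}{r}-\frac{Q^2}{r^2}+\left(\frac\Lambda3-\kappa\right)r^2. \label{H}
\end{equation}

In fact $H>0$ on $\Sigma$. Here $K$ is diagonal with $K_{22}=p/r$, so Eq.~(\ref{Gauss}) gives $K_{11}p=r\delta=H'/2$. A zero $r_0$ of $H$ attained on $\Sigma$ is therefore a double zero of $r^2H=(\lambda-\kappa)r^4+2mr-Q^2$. This means that $2(\lambda-\kappa)r_0^3=-m$ and $3(\lambda-\kappa)r_0^4=-Q^2$. So $\lambda<\kappa$, and $H<0$ on both sides of $r_0$. Then $r$ would be locally constant on $\Sigma$, which Eq.~(\ref{ode}) forbids.

In particular $p\neq0$, so $\Sigma$ meets no bifurcation sphere. Each of its points lies in a chart with $dT=\pm dt+dr/V$, in which the metric is $-VdT^2+2\,dT\,dr+r^2d\Omega^2$. Where $\eta=\sqrt{1-\kappa r^2}$ is non-zero, $\Sigma$ is a graph $T(r)$, and Eq.~(\ref{ode}) is equivalent to $2T'-VT'^2=\eta^{-2}$. Since $V=\eta^2-H$, the roots are $T'=1/[\eta(\eta\pm\sqrt H)]$. Only the first is finite at a horizon. Elsewhere the second root for one choice of $T$ is the first root for the other. We have proved the following.

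\begin{theorem}
Let $a=0$ and $m\neq0$. Every smooth spacelike hypersurface of constant sectional curvature $\kappa$ is locally part of a spherically symmetric one. It lies in the region where $H>0$ and $\kappa r^2\leq1$. Near each of its points with $\kappa r^2<1$ it is given by
\begin{equation}
T=\int\frac{dr}{\sqrt{1-\kappa r^2}\left(\sqrt{1-\kappa r^2}+\sqrt{H(r)}\right)}+T_0, \label{sol}
\end{equation}
for a constant $T_0$ and one choice of sign in $dT=\pm dt+dr/V$. Conversely, the hypersurfaces (\ref{sol}) have curvature $\kappa$ and foliate the part $H>0$, $\kappa r^2<1$ of the $(T,r)$ chart.
\end{theorem}

The hypersurfaces (\ref{sol}) are those of \cite{LS,A}, and for $\kappa=Q=0$ those of \cite{S}. The new content of the theorem is that there are no others.

\section{Non-existence of Hypersurfaces of Constant Curvature in the Rotating Spacetimes}

Let $a\neq0$. On some open subset of $\Sigma$ one of the following three cases holds, and we exclude each of them.

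\medskip\textbf{Case I:} $S\equiv0$. Choose $e_2$ along $\nabla y$, so that $\tilde p=0$ and $\tilde q\neq0$. The imaginary parts of Eqs.~(\ref{s1}) and (\ref{s2}) give
\[
K_{13}=\alpha\tilde q,\qquad K_{12}=0,\qquad K_{22}=K_{33}=\alpha p .
\]
By Eq.~(\ref{Gauss}), $0=(\cof K)_{33}-(\cof K)_{22}=\alpha^2\tilde q^2$. So $r\equiv0$ on the open set. But the hypersurface $r=0$ is timelike, because $\Delta(0)=a^2+Q^2>0$.

\medskip\textbf{Case II:} $S\neq0$ and $dr\wedge dy\neq0$ on $\Sigma$. The map $(r,y)$ is then open, so no non-zero rational function of $(r,y)$ vanishes on an open subset. We may therefore assume (\ref{gen}) and $y\neq0$. By Eq.~(\ref{dr}), $(q,\tilde q)\neq(0,0)$.

If $q\equiv0$ on an open subset, then $M_{12}=M_{22}=0$ there, and the resultant of these two polynomials in $x$ vanishes. But this resultant is a non-zero rational function, since $M^0_{12}$ and $M^0_{22}$ have different roots. So we may assume $q\neq0$.

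Eqs.~(\ref{M1}) and (\ref{M2}) force $F(r,y,x):=\det M=0$. Differentiating along $e_1$ with Eq.~(\ref{chi}) gives $qF_r-2SC\alpha\tilde qF_x=0$. We multiply this by $M_{12}/(\alpha q)$ and use Eq.~(\ref{M1}) to get
\[
G(r,y,x):=M_{12}\,\alpha^{-1}F_r+2xM_{11}F_x=0 .
\]
So the resultant of the quadratic $F$ and the cubic $G$, as polynomials in $x$, vanishes on an open set of values of $(r,y)$.

Both polynomials have regular coefficients. By (\ref{ops}), $\alpha^{-1}F_r$ vanishes at $r=\zeta=0$. At that point, therefore,
\[
G^0=2x\,M_{11}^0\,\frac{dF^0}{dx},\qquad
F^0=\begin{cases}-27\,(33x^2+18x+2),&Q=0,\\ -4\,(160x^2+64x+5),&Q\neq0.\end{cases}
\]
The three roots of $G^0$ are rational. The roots of $F^0$ are irrational, since the discriminants $60$ and $896$ are not squares. The resultant is thus regular and non-zero at the origin, and cannot vanish on an open set. This is a contradiction.

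\medskip\textbf{Case III:} $S\neq0$ and $dr\wedge dy\equiv0$ on $\Sigma$. Eq.~(\ref{dr}) gives $q\tilde q=q\tilde p=p\tilde q=0$. Hence $q=0$, $p\neq0$ and $\tilde q=0$. So $e_1$ and $e_2$ span the same plane as $\partial_t$ and $\partial_\phi$. Locally $\Sigma$ is swept out by these Killing fields from a curve in the $(r,y)$ plane, and $r$ is a parameter on that curve because $Sp\neq0$.

Put $\tau=t-a\phi/\Xi$, $\psi=\phi/(a\Xi)$, $Y=y^2$ and $\Theta(Y)=(a^2-Y)(1+\lambda Y)$. Off the axis $\Theta>0$. The induced metric is $d\ell^2+\gamma(\ell)$, where
\[
\gamma=-\frac{\Delta}{\rho^2}(d\tau+Yd\psi)^2+\frac{\Theta}{\rho^2}(d\tau-r^2d\psi)^2=\gamma_0\,d\tau^2+2\gamma_1\,d\tau\,d\psi+\gamma_2\,d\psi^2 .
\]
These coefficients satisfy
\begin{align}
r^2\gamma_0+\gamma_1&=-\Delta, \label{g1}\\
r^2\gamma_1+\gamma_2&=-Y\Delta, \label{g2}\\
Y\gamma_0-\gamma_1&=\Theta(Y). \label{g3}
\end{align}
The surfaces of constant $\ell$ are flat and have shape operator $\Gamma=\frac12\gamma^{-1}\dot\gamma$ in $\Sigma$. Their Gauss and Riccati equations are $\det\Gamma=-\kappa$ and $\dot\Gamma+\Gamma^2=-\kappa$. By the Cayley-Hamilton theorem,
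\[
\ddot\gamma=2\gamma(\Gamma^2-\kappa)=(\tr\Gamma)\,\dot\gamma .
\]
So the point $(\gamma_0,\gamma_1,\gamma_2)$ moves on a straight line. There are two possibilities.

\smallskip\emph{(a) $\gamma_0$ is constant.} By Eq.~(\ref{g1}), $\gamma_1$ is a polynomial in $r$, which is non-constant since its odd part is $2mr$. So $\gamma_2$ is an affine function of $\gamma_1$, and $Y$ is rational in $r$ by Eq.~(\ref{g2}). All the relations are then identities between rational functions. The sum of Eqs.~(\ref{g1}) and (\ref{g3}) is
\[
(Y+r^2)\left[c+\lambda(Y-r^2)\right]=2mr-Q^2,\qquad c=\gamma_0+1-\lambda a^2 .
\]
If $\lambda\neq0$, this shows that $Y$ has no pole at finite complex $r$, so it is a polynomial. Then $Y+r^2$ and $Y-r^2$ both have degree at most one, which is impossible. If $\lambda=0$, then $c\neq0$ and $Y=-r^2+(2mr-Q^2)/c$. As $r\to\infty$ we get
\[
\gamma_2=\gamma_0r^4+(r^2-Y)\Delta=(c+1)r^4-2m(2+c^{-1})r^3+O(r^2).
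\]
But $\gamma_2$ is affine in $\gamma_1=O(r^2)$, and $c+1$ and $2+c^{-1}$ cannot both vanish.

\smallskip\emph{(b) $\gamma_0$ is not constant.} Then $\gamma_1=b\gamma_0+b_0$ with constants $b,b_0$, and $\gamma_2$ is also affine in $\gamma_0$. With $\varrho=r^2+b$ and $W=Y-b$, Eqs.~(\ref{g1})--(\ref{g3}) become
\begin{align}
\varrho\gamma_0&=-\Delta-b_0, \label{h1}\\
-W\Delta&=b_0r^2+\gamma_2-b\gamma_1, \label{h2}\\
\lambda W^2+\left[\gamma_0-\Theta'(b)\right]W&=\Theta(b)+b_0. \label{h3}
\end{align}
Thus $\gamma_0$ and $W$ are rational in $r$, and the odd part of $\gamma_0$ is $2mr/\varrho\neq0$. We claim that $W\equiv0$.

Suppose that $\lambda=0$. As $r\to\infty$ we have $\gamma_0\to-1$, and $W$ is bounded by Eq.~(\ref{h2}). Eq.~(\ref{h3}) says that $(\gamma_0+1)W$ is constant, so this constant is zero and $W\equiv0$.

Suppose that $\lambda\neq0$. Then $\gamma_0=O(r^2)$ and $\Delta$ has degree four, so $\varrho W$ is bounded at infinity by Eq.~(\ref{h2}). Eq.~(\ref{h3}) gives
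\[
\lambda(\varrho W)^2-\left[\Delta+b_0+\Theta'(b)\varrho\right]\varrho W=\left[\Theta(b)+b_0\right]\varrho^2 .
\]
Hence $\varrho W$ has no finite pole either, and is constant. The odd part of the last equation is $2mr\,\varrho W=0$, and again $W\equiv0$.

Now $Y=b$, and Eq.~(\ref{h3}) gives $b_0=-\Theta(Y)\neq0$. By Eq.~(\ref{h2}), $r^2$ is an affine function of $\gamma_0$. So $\gamma_0$ is even in $r$, which is a contradiction. All cases are excluded, and we have the following.

\begin{theorem}
If $m\neq0$ and $a\neq0$, the spacetime (\ref{metric}) contains no smooth spacelike hypersurface of constant sectional curvature.
\end{theorem}

\section{Conclusion}

Theorems 1 and 2 determine all spacelike hypersurfaces of constant curvature in the family (\ref{metric}) with $m\neq0$. The usual, extreme and naked singularity cases are covered together, since the proofs do not depend on the zeros of $\Delta$.

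In the KSSdS spacetime, the leaves found in \cite{S} and their time reverses are locally the only flat spacelike hypersurfaces. In the Schwarzschild-anti-de Sitter spacetime with $m>0$, a point lies on a flat spacelike hypersurface if and only if $r<(6m/|\Lambda|)^{1/3}$. This answers the question raised in \cite{S}: neither a change of coordinates nor giving up spherical symmetry carries a flat slice up to the barrier or beyond it. Slices of constant curvature $\kappa$ reach every radius of this spacetime exactly when $\kappa\leq\Lambda/3$. Likewise, the region $r\leq Q^2/(2m)$ of the Reissner-Nordstr\"om spacetime meets no flat spacelike hypersurface.

When $a\neq0$, there is no open set on which the metric can be written as
\[
ds^2=-\mathcal N^2dT^2+|d\mathbf x-\mathbf v\,dT|^2,
\]
even if the lapse $\mathcal N$ and the velocity $\mathbf v$ depend on all four coordinates. The same holds with spherical or hyperbolic leaves whose curvature varies from leaf to leaf. This includes the Kerr spacetime for every non-zero spin, inside and outside the horizons.

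The method needs the Gauss equation to fix $\cof K$ algebraically. It therefore does not decide whether the Kerr spacetime contains small \emph{conformally} flat spacelike hypersurfaces.

\end{document}
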